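\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amscd}
\usepackage{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\cMod}{\mathcal{M}\mathrm{od}}

\title[Short proofs of enriched representability]{Short proofs of enriched representability for triangulated categories}
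\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, under weaker hypotheses, of the two representability theorems of Steen and Stevenson. Enriched Brown representability, including the classical case, is deduced from one lemma on killing relations. The Eilenberg--Watts theorem for separable monoids is deduced from one identity, which shows that a copower preserving functor splits the idempotent defining the relative tensor product. In particular, such a functor is automatically exact and coproduct preserving. Neither proof uses localizing subcategories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a tensor triangulated category $\sfS$ acts on a triangulated category $\sfT$, the morphism groups of $\sfT$ can often be refined to objects of $\sfS$. Steen and Stevenson \cite{SS} showed that such an enrichment is enough for two theorems that one might expect to need a model: a Brown representability theorem for $\sfS$-valued functors, and an Eilenberg--Watts theorem. Their two proofs have the same plan. They construct a comparison map, check it on compact generators, and extend the conclusion to all objects through a localizing subcategory. Here we prove both theorems by treating an arbitrary object directly.

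The first theorem descends from the work of Brown \cite{Brown} and from Neeman's version of it for compactly generated triangulated categories \cite[Theorem~3.1]{Nee96}.

\begin{thm}[see Theorem~\ref{thm:brown}]\label{thm:intro1}
Let $\sfS$ be a closed symmetric monoidal category which is also triangulated, with self-enrichment $\mcS$. Let $\mcT$ be a copowered $\sfS$-category with compactly generated triangulated underlying category. If an $\sfS$-functor $\mcF\colon\mcT^\op\to\mcS$ preserves powers, and its underlying functor is exact and sends coproducts to products, then $\mcF$ is representable.
\end{thm}

This contains \cite[Theorem~3.8]{SS}, where $\sfS$ is also assumed compactly generated and further conditions are imposed on compact objects and hom objects.

The simplest earlier route that we know is to represent $\sfS(\one,\mcF-)$ by Neeman's theorem and then apply Kelly's criterion \cite[Theorem~4.85]{Kelly}. Richardson argues in this way for triangulated derivators \cite[\S5.2]{Richardson}. That route also avoids the extra hypotheses, but it leaves all the difficulty inside Neeman's theorem. We assume neither result. We keep Kelly's step, which takes one commutative square, and shorten the part that carries the difficulty. Neeman's proof identifies maps from a compact object into a homotopy colimit with a colimit of groups, shows that the objects on which the comparison is invertible form a localizing subcategory, and proves that the generators lie in no proper localizing subcategory. We need only the surjectivity half of the first step, and neither of the other two. What remains is the statement that any cohomology class is pulled back from one satisfying no relations on the generators (Lemma~\ref{lem:reduce}). This is an economy within the classical method rather than a new method. The tower is Neeman's, and the use of a sum and a cone at the end comes from Brown's argument; see also \cite[Theorem~1.4.1.2]{Lurie}.

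For the second theorem the saving is larger, since generators can be dispensed with altogether.

\begin{thm}[see Theorem~\ref{thm:EW}]\label{thm:intro2}
Let $A$ and $B$ be separable monoids in a compactly generated tensor $\infty$-triangulated category $\sfS$. The copower preserving $\sfS$-functors $\cMod_\sfS A\to\cMod_\sfS B$ are, up to isomorphism, exactly the functors $-\otimes_AY$ with $Y$ an $A$-$B$-bimodule. All of them are exact and preserve coproducts.
\end{thm}

In \cite[Theorem~4.16]{SS} the unit is required to generate $\sfS$, and exactness and preservation of coproducts are among the conditions on the functor. Eilenberg--Watts theorems in monoidal categories go back to Pareigis \cite[Theorem~4.2]{Pareigis}; see also Hovey \cite{Hovey}. The bimodule and the comparison map used below are the usual ones from that theory. The description of $\otimes_A$ by an idempotent is Balmer's \cite{Bal14}. The principle that such tensor products are preserved because retracts are is also known: Ramzi \cite{Ramzi} uses it for symmetric monoidal functors. Our observation is that this principle replaces the whole generation argument of \cite{SS}, and that the single identity \eqref{eq:key} supplies the associativity of the action, enriched naturality and the splitting. The adjunction diagrams of \cite[\S4]{SS} are then unnecessary.

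Section~\ref{sec:prelim} fixes notation for computing in enriched categories. Sections~\ref{sec:brown} and~\ref{sec:EW}, which are independent of each other, prove Theorems~\ref{thm:intro1} and~\ref{thm:intro2}. No result of \cite{SS} is used.

\section{Preliminaries on enriched functors}\label{sec:prelim}

Let $(\sfS,\otimes,\one)$ be closed symmetric monoidal, with self-enrichment $\mcS$. We suppress associators and unitors, and often denote an identity morphism by its object. This section only restates definitions from \cite{Kelly} in terms of generalized elements, a point of view due to Wood \cite{Wood}.

Let $\mcA$ be an $\sfS$-category and $s\in\sfS$. An \emph{$s$-map} $f\colon a\to b$ is a morphism $s\to\mcA(a,b)$. The $\one$-maps are the morphisms of the underlying category, and we call them \emph{ordinary}. An $s$-map $f$ can be composed with a $t$-map $h\colon b\to c$ to give a $(t\otimes s)$-map $h\circ f$. It can also be \emph{reindexed} along a morphism $r\colon s'\to s$ to give an $s'$-map $f\cdot r$. In $\mcS$ an $s$-map $a\to b$ amounts to a morphism $s\otimes a\to b$, and
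\begin{equation}\label{eq:rules}
h\circ f=h(t\otimes f),\qquad f\cdot r=f(r\otimes a).
\end{equation}

By the ordinary Yoneda lemma, an $\sfS$-functor $\mcF$ is the same as an assignment on objects and on $s$-maps, for all $s$, which respects identities, composition and reindexing. We write $\sfF$ for its underlying functor. An $\sfS$-natural transformation $\mcF\to\mcG$ is a family of ordinary maps $\alpha_a$ such that $\alpha_b\circ\mcF f=\mcG f\circ\alpha_a$ for all $s$ and all $s$-maps $f\colon a\to b$.

A \emph{copower} $s\odot a$ is an object with an $\sfS$-natural isomorphism $\mcA(s\odot a,-)\cong\mcS(s,\mcA(a,-))$. The identity of $s\odot a$ corresponds to an $s$-map $\iota\colon a\to s\odot a$, and there is a bijection
\begin{equation}\label{eq:copower}
\{\text{ordinary maps }s\odot a\to b\}\xrightarrow{\ \sim\ }\{s\text{-maps }a\to b\},\qquad h\mapsto h\circ\iota.
\end{equation}
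An $\sfS$-functor $\mcF$ between copowered $\sfS$-categories \emph{preserves copowers} if the ordinary map $\gamma_{s,a}\colon s\odot\mcF a\to\mcF(s\odot a)$ corresponding to $\mcF\iota$ is always invertible.

Now let $\mcT$ be copowered and let $\mcF\colon\mcT^\op\to\mcS$ be an $\sfS$-functor. It sends an $s$-map $f\colon Y\to X$ of $\mcT$ to a morphism $\mcF f\colon s\otimes\mcF X\to\mcF Y$. For $x\colon\one\to\mcF X$ put
\[
f^*x=(\mcF f)(s\otimes x)\colon s\longrightarrow\mcF Y.
\]
This is natural in $s$, so there are unique morphisms
\begin{equation}\label{eq:yoneda}
\phi_Y\colon\mcT(Y,X)\longrightarrow\mcF Y\qquad\text{with}\qquad\phi_Yf=f^*x.
\end{equation}
They are $\sfS$-natural in $Y$: the required equation is the compatibility of $\mcF$ with composition, evaluated at $x$ (cf.\ \cite[\S1.9]{Kelly}). Finally, $\mcF$ \emph{preserves powers} if the adjunct $\mcF(s\odot Y)\to\mcS(s,\mcF Y)$ of $\mcF\iota$ is always invertible. Applying $\sfS(\one,-)$ then gives a bijection
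\begin{equation}\label{eq:power}
\iota^*\colon\sfS\big(\one,\mcF(s\odot Y)\big)\xrightarrow{\ \sim\ }\sfS(s,\mcF Y).
\end{equation}

\section{Brown representability}\label{sec:brown}

The representing object is built in the underlying category, so the enrichment will appear only at the end of this section.

\begin{setup}\label{setup:brown}
Let $\sfT$ be a compactly generated triangulated category. Thus $\sfT$ has coproducts and a set $G$ of compact objects, closed under $\Sigma^{\pm1}$, such that $Z=0$ whenever $\sfT(g,Z)=0$ for all $g\in G$. Applying this to a cone shows that a morphism $v$ is invertible if $\sfT(g,v)$ is bijective for all $g\in G$.

Let $H\colon\sfT^\op\to\mathsf{Ab}$ be a cohomological functor sending coproducts to products. We write $f^*$ for $Hf$.
\end{setup}

\begin{defn}
A \emph{pair} $(Y,y)$ consists of $Y\in\sfT$ and $y\in HY$. A \emph{map of pairs} $(Y,y)\to(Z,z)$ is a morphism $u\colon Y\to Z$ with $u^*z=y$. A \emph{relation} on $(Y,y)$ is a morphism $k\colon K\to Y$ with $k^*y=0$. A pair is \emph{reduced} if every relation on it with source in $G$ is zero.
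\end{defn}

Each hypothesis on $H$ gives an operation on pairs. First, a family $(Y_i,y_i)$ has a \emph{sum} $(\coprod_iY_i,(y_i)_i)$, whose inclusions are maps of pairs. For the same reason, a morphism out of a coproduct is a relation if all its components are. Second, a relation $k$ on $(Y,y)$ can be \emph{killed}: choose a triangle
\[
K\xrightarrow{\ k\ }Y\xrightarrow{\ u\ }Z\longrightarrow\Sigma K
\]
and, by exactness, an element $z\in HZ$ with $u^*z=y$. Then $u$ is a map of pairs and $uk=0$.

\begin{lem}\label{lem:reduce}
Every pair maps to a reduced pair.
\end{lem}

\begin{proof}
Call the given pair $(Y_0,y_0)$. Having defined $(Y_n,y_n)$, assemble all relations on it with source in $G$ into a single relation out of a coproduct, and kill that relation. This gives $u_n\colon(Y_n,y_n)\to(Y_{n+1},y_{n+1})$.

Let $(P,p)$ be the sum of the $(Y_n,y_n)$, and let $u\colon P\to P$ be the shift with components $u_n$. Then $u^*p=p$, so $1-u$ is a relation. Killing it gives a pair $(Z,z)$ and a triangle
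\[
P\xrightarrow{\ 1-u\ }P\xrightarrow{\ q\ }Z\longrightarrow\Sigma P.
\]
The components $q_n\colon Y_n\to Z$ of $q$ are maps of pairs, and $q_n=q_{n+1}u_n$. We show that $(Z,z)$ is reduced.

For $g\in G$, compactness gives $\sfT(g,P)=\bigoplus_n\sfT(g,Y_n)$. On this group $1-u$ is injective, because it does not change the first nonzero coordinate of an element. The same holds for $\Sigma^{-1}g$, so the long exact sequence shows that $\sfT(g,q)$ is surjective. Hence any $f\colon g\to Z$ is a finite sum $\sum_m q_mf_m$, and therefore equals $q_nf'$ for some large $n$ and some $f'\colon g\to Y_n$. If $f$ is a relation then so is $f'$, since $(f')^*y_n=f^*z$. In that case $u_nf'=0$ by construction, and $f=q_{n+1}u_nf'=0$.
\end{proof}

\begin{prop}[Brown, Neeman]\label{prop:brown}
There is a pair $(X,x)$ such that
\[
\sfT(Y,X)\longrightarrow HY,\qquad f\mapsto f^*x,
\]
is bijective for every $Y\in\sfT$.
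\end{prop}

\begin{proof}
Map the sum of all pairs $(g,h)$, with $g\in G$ and $h\in Hg$, to a reduced pair $(X,x)$. For $g\in G$ the homomorphism $\sfT(g,X)\to Hg$ is surjective by construction, and injective because $(X,x)$ is reduced.

It follows that \emph{every map $v$ from $(X,x)$ to a reduced pair $(Z,z)$ is invertible}. Indeed, in
\[
\sfT(g,X)\xrightarrow{\ \sfT(g,v)\ }\sfT(g,Z)\longrightarrow Hg
\]
the composite is bijective and the second map is injective, so $\sfT(g,v)$ is bijective for all $g\in G$.

Now let $Y$ be arbitrary. Given $y\in HY$, map the sum of $(X,x)$ and $(Y,y)$ to a reduced pair, and call the two components $v$ and $w$. Then $v$ is invertible and $(v^{-1}w)^*x=y$. This proves surjectivity. Given $f\colon Y\to X$ with $f^*x=0$, kill $f$ and map the result to a reduced pair. The composite $v$ out of $(X,x)$ is invertible and satisfies $vf=0$, so $f=0$.
\end{proof}

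The remaining step is Kelly's.

\begin{thm}\label{thm:brown}
Let $\sfS$ be a closed symmetric monoidal category which is also triangulated, and let $\mcT$ be a copowered $\sfS$-category with compactly generated triangulated underlying category $\sfT$. Suppose that the $\sfS$-functor $\mcF\colon\mcT^\op\to\mcS$ preserves powers, and that $\sfF$ is exact and sends coproducts in $\sfT$ to products in $\sfS$. Then $\mcF\cong\mcT(-,X)$ as $\sfS$-functors for some $X\in\mcT$.
\end{thm}

\begin{proof}
The functor $H=\sfS(\one,\sfF-)$ satisfies Setup~\ref{setup:brown}. Take $(X,x)$ from Proposition~\ref{prop:brown}, and let $\phi\colon\mcT(-,X)\to\mcF$ be the $\sfS$-natural transformation \eqref{eq:yoneda}. For all $s\in\sfS$ and $Y\in\mcT$ the square
\[
\begin{CD}
\sfT(s\odot Y,X) @>{h\,\mapsto\,h^*x}>> \sfS\big(\one,\mcF(s\odot Y)\big)\\
@V{-\circ\iota}VV @VV{\iota^*}V\\
\sfS\big(s,\mcT(Y,X)\big) @>{\sfS(s,\phi_Y)}>> \sfS(s,\mcF Y)
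\end{CD}
\]
commutes, because $(h\circ\iota)^*x=\iota^*(h^*x)$. The top arrow is bijective by Proposition~\ref{prop:brown}, and the vertical arrows are bijective by \eqref{eq:copower} and \eqref{eq:power}. So $\sfS(s,\phi_Y)$ is bijective for every $s$, and $\phi_Y$ is invertible.
\end{proof}

\section{Module categories of separable monoids}\label{sec:EW}

We turn to covariant functors. No triangulation is needed until Theorem~\ref{thm:EW}.

\begin{setup}\label{setup:EW}
Let $\sfS$ be a closed symmetric monoidal category in which idempotents split, and let $A$ and $B$ be separable monoids in $\sfS$. For $A$, with multiplication $\mu$ and unit $\eta$, separability means that there is a morphism $\sigma\colon A\to A\otimes A$ with
\[
\mu\sigma=1,\qquad(\mu\otimes1)(1\otimes\sigma)=\sigma\mu=(1\otimes\mu)(\sigma\otimes1).
\]
We write $\Mod_\sfS A$ for the category of right $A$-modules $(M,\rho_M)$. Idempotents split there too, since the image of an $A$-linear idempotent inherits an action.
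\end{setup}

For a module $M$ put
\[
j_M=(\rho_M\otimes A)(M\otimes\sigma\eta)\colon M\longrightarrow M\otimes A.
\]
The following standard fact (cf.\ \cite{Bal11}) says that $j_M$ makes $M$ a natural retract of a free module.

\begin{lem}\label{lem:section}
The morphism $j_M$ is an $A$-linear section of $\rho_M$. For every $A$-linear $f\colon s\otimes M\to N$ we have $j_Nf=(f\otimes A)(s\otimes j_M)$.
\end{lem}

\begin{proof}
Drop the subscript $M$. We have $\rho j=\rho(1\otimes\mu\sigma\eta)=1$. The separability equations give
\begin{align*}
j\rho&=(\rho\otimes1)\big(1\otimes(\mu\otimes1)(1\otimes\sigma\eta)\big)=(\rho\otimes1)(1\otimes\sigma),\\
(1\otimes\mu)(j\otimes1)&=(\rho\otimes1)\big(1\otimes(1\otimes\mu)(\sigma\eta\otimes1)\big)=(\rho\otimes1)(1\otimes\sigma),
\end{align*}
so $j$ is $A$-linear. The last claim follows from $\rho_N(f\otimes A)=f(s\otimes\rho_M)$ by tensoring with $A$ and precomposing with $s\otimes M\otimes\sigma\eta$.
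\end{proof}

In particular, the functor $s\mapsto(\Mod_\sfS A)(s\otimes M,N)$ is a retract of
\[
s\mapsto(\Mod_\sfS A)(s\otimes M\otimes A,N)\cong\sfS\big(s,\mcS(M,N)\big),
\]
and so is represented by an object $[M,N]_A$. These are the hom objects of the $\sfS$-category $\cMod_\sfS A$ considered in \cite{SS}. Its $s$-maps $M\to N$ are the $A$-linear morphisms $s\otimes M\to N$, composed and reindexed as in \eqref{eq:rules}. The copower $s\odot M$ is $s\otimes M$, and $\iota$ is the identity of $s\otimes M$.

\subsection{The relative tensor product}

Let $Y$ be an $A$-$B$-bimodule, that is, a right $B$-module with a $B$-linear left action $\lambda\colon A\otimes Y\to Y$. Consider the $B$-linear endomorphism
\[
e_M=(M\otimes\lambda)(j_M\otimes Y)
\]
of $M\otimes Y$. Linearity of $j_M$ and associativity of $\lambda$ give
\begin{equation}\label{eq:balanced}
e_M(\rho_M\otimes Y)=\big(M\otimes\lambda(\mu\otimes Y)\big)(j_M\otimes A\otimes Y)=e_M(M\otimes\lambda).
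\end{equation}
Precomposing with $j_M\otimes Y$ yields $e_M=e_M^2$. As in \cite{Bal14,SS}, the $B$-module $M\otimes_AY$ is defined by choosing a splitting
\[
M\otimes Y\xrightarrow{\ p_M\ }M\otimes_AY\xrightarrow{\ i_M\ }M\otimes Y,\qquad i_Mp_M=e_M,\quad p_Mi_M=1.
\]

For an $s$-map $f\colon M\to N$, Lemma~\ref{lem:section} gives $e_N(f\otimes Y)=(f\otimes Y)(s\otimes e_M)$. Hence the $s$-map $f\otimes_AY:=p_N(f\otimes Y)(s\otimes i_M)$ satisfies
\begin{equation}\label{eq:tensor}
(f\otimes_AY)(s\otimes p_M)=p_N(f\otimes Y).
\end{equation}
Since $s\otimes p_M$ is a split epimorphism, this equation determines $f\otimes_AY$. The assignment $f\mapsto f\otimes_AY$ therefore respects identities, composition and reindexing, because $f\mapsto f\otimes Y$ does. This defines the $\sfS$-functor
\[
-\otimes_AY\colon\cMod_\sfS A\longrightarrow\cMod_\sfS B.
\]
Other splittings $(p'_M,i'_M)$ give an isomorphic $\sfS$-functor: the isomorphisms $p'_Mi_M$ carry $p_M$ to $p'_M$, and so are $\sfS$-natural by \eqref{eq:tensor}.

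\begin{lem}\label{lem:tensor}
The $\sfS$-functor $-\otimes_AY$ preserves copowers. Its value at $A$, with left action the image of the $A$-map $\mu\colon A\to A$, is isomorphic to $Y$ as a bimodule.
\end{lem}

\begin{proof}
The projections $s\otimes p_M$ and $p_{s\otimes M}$ belong to splittings of the same idempotent $s\otimes e_M=e_{s\otimes M}$. By \eqref{eq:tensor}, the map $\gamma_{s,M}=\iota\otimes_AY$ is the canonical isomorphism between these splittings.

Next put $i=e_A(\eta\otimes Y)$. We have $\lambda e_A=\lambda(\mu j_A\otimes Y)=\lambda$, so $\lambda i=1$. Precomposing \eqref{eq:balanced} for $M=A$ with $\eta\otimes A\otimes Y$ gives $e_A=i\lambda$. We may thus take $A\otimes_AY=Y$ and $p_A=\lambda$. Then $\mu\otimes_AY=\lambda$, by \eqref{eq:tensor} and associativity.
\end{proof}

\subsection{The Eilenberg--Watts theorem}

Let $\mcF\colon\cMod_\sfS A\to\cMod_\sfS B$ be an $\sfS$-functor. An $A$-linear morphism $f\colon s\otimes M\to N$ can be read as an $s$-map out of $M$ or as an ordinary map out of $s\otimes M$. We write $\mcF f\colon s\otimes\mcF M\to\mcF N$ for the image of the first and $\sfF f\colon\mcF(s\otimes M)\to\mcF N$ for the image of the second. The first is the composite of the second with $\iota$, so $\mcF f=(\sfF f)\gamma_{s,M}$.

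\begin{prop}\label{prop:EW}
The $B$-module $Y=\mcF A$ is an $A$-$B$-bimodule with left action $\mcF\mu$. If $\mcF$ preserves copowers, then $\mcF\cong-\otimes_AY$ as $\sfS$-functors.
\end{prop}

\begin{proof}
Read $\rho_M\colon M\otimes A\to M$ as an $M$-map $A\to M$, and put
\[
\pi_M=\mcF\rho_M\colon M\otimes Y\longrightarrow\mcF M.
\]
The $A$-linearity of an $s$-map $f\colon M\to N$ is the equation $f(s\otimes\rho_M)=\rho_N(f\otimes A)$. By \eqref{eq:rules} this says that $f\circ\rho_M=\rho_N\cdot f$ as $(s\otimes M)$-maps $A\to N$. Applying $\mcF$ gives
\begin{equation}\label{eq:key}
(\mcF f)(s\otimes\pi_M)=\pi_N(f\otimes Y).
\end{equation}

Let $\lambda=\pi_A=\mcF\mu$, which is $B$-linear by definition. It is associative by \eqref{eq:key} with $f=\mu$, and unital because $\mu\cdot\eta$ is the identity of $A$. So $Y$ is a bimodule.

Now assume that $\mcF$ preserves copowers, so that $\gamma=\gamma_{M,A}\colon M\otimes Y\to\mcF(M\otimes A)$ is invertible. Apply \eqref{eq:key} first to the ordinary map $j_M$ and then to the $M$-map $\iota\colon A\to M\otimes A$. This gives
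\[
(\sfF j_M)\pi_M=\pi_{M\otimes A}(j_M\otimes Y)=\gamma(M\otimes\lambda)(j_M\otimes Y)=\gamma e_M.
\]
We also have $\pi_M=(\sfF\rho_M)\gamma$. Hence $\kappa_M=\gamma^{-1}(\sfF j_M)$ satisfies
\[
\kappa_M\pi_M=e_M,\qquad\pi_M\kappa_M=\sfF(\rho_Mj_M)=1.
\]
So $\mcF M$ splits $e_M$, and we may take $M\otimes_AY=\mcF M$ and $p_M=\pi_M$. With this choice, comparison of \eqref{eq:key} with \eqref{eq:tensor} gives $\mcF f=f\otimes_AY$ for every $s$-map $f$.
\end{proof}

It remains to bring in the triangles. Let $\sfS$ be a compactly generated tensor $\infty$-triangulated category, with closed monoidal structure as in \cite{SS}. As usual, the isomorphisms $(\Sigma M)\otimes Z\cong\Sigma(M\otimes Z)$ are natural and compatible with the monoidal constraints, and we suppress them. Thus the suspension of a module has action $\rho_{\Sigma M}=\Sigma\rho_M$.

We use two elementary facts. Idempotents split in a triangulated category with countable coproducts \cite[Proposition~1.6.8]{Nee01}, so Setup~\ref{setup:EW} applies. A direct summand of a distinguished triangle is distinguished \cite[Proposition~1.2.3]{Nee01}. The word ``exact'' below refers to Balmer's triangulation \cite[Corollary~5.18]{Bal11}: for $A$ separable, $\Mod_\sfS A$ is triangulated, and a triangle in it is distinguished exactly when its underlying triangle in $\sfS$ is. The higher triangulation serves only to make this structure available.

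\begin{thm}\label{thm:EW}
Let $A$ and $B$ be separable monoids in a compactly generated tensor $\infty$-triangulated category $\sfS$. For an $\sfS$-functor $\mcF\colon\cMod_\sfS A\to\cMod_\sfS B$ the following conditions are equivalent:
\begin{enumerate}
\item $\mcF$ preserves copowers, and $\sfF$ is exact and preserves coproducts;
\item $\mcF$ preserves copowers;
\item $\mcF\cong-\otimes_AY$ for some $A$-$B$-bimodule $Y$.
\end{enumerate}
Any bimodule $Y$ as in \textup{(3)} is isomorphic to $\mcF A$.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:EW}. Assume (3). Lemma~\ref{lem:tensor} shows that $\mcF$ preserves copowers and that $Y\cong\mcF A$.

Coproducts and distinguished triangles of modules are computed in $\sfS$, so the functor $-\otimes Y\colon\Mod_\sfS A\to\Mod_\sfS B$ preserves both. The functor $-\otimes_AY$ is the image of its natural idempotent $e$, and $e_{\Sigma M}=\Sigma e_M$. Thus $-\otimes_AY$ commutes with suspension and sends each distinguished triangle to a direct summand of a distinguished triangle, so it is exact. Its comparison map for any coproduct is a retract of an isomorphism, and hence an isomorphism. This proves (1).
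\end{proof}

\begin{rem}
The proof in \cite{SS} inverts the comparison map by using exactness, coproducts and the assumption that $\one$ generates $\sfS$. Proposition~\ref{prop:EW} uses instead the remaining hypothesis of their theorem, preservation of copowers, and needs it only for copowers of the single module $A$.
\end{rem}

\end{document}
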